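\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{organization}{Organization}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sph}{\mathrm{S}}
\newcommand{\cp}{\mathbb{C}\mathrm{P}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\xt}{xt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Circle actions on positively curved Alexandrov $4$-spaces]{An unconditional classification of circle actions on positively curved Alexandrov $4$-spaces}
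\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 53C23; Secondary: 53C20, 57S15}

\begin{abstract}
We determine, up to equivariant homeomorphism, all isometric circle actions on closed, orientable, positively curved Alexandrov $4$-spaces. This removes Condition~Q from the classification of Harvey and Searle and proves their conjecture.

The main tool is a sharp comparison theorem. The orbit space of a fixed-point-free isometric circle action on a closed Alexandrov $3$-space of curvature at least $1$ admits a noncontracting map to the round $2$-sphere of radius $1/2$.
\end{abstract}
\maketitle

\section{Introduction}

Hsiang and Kleiner~\cite{HK} proved that $\sph^4$ and $\cp^2$ are, up to homeomorphism, the only closed orientable $4$-manifolds carrying a positively curved Riemannian metric with an isometric action of the circle $T^1$. Work of Grove and Searle~\cite{GS} and of Grove and Wilking~\cite{GW} later showed that the actions are smoothly equivalent to linear ones.

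These arguments take place largely in the orbit space, which is an Alexandrov space, so it is natural to let the $4$-dimensional space be singular too. Yeroshkin~\cite{Y} studied Riemannian orbifolds, and Galaz-Garc\'ia~\cite{GG} studied Alexandrov spaces that are topological manifolds. Harvey and Searle~\cite{HS} settled the orbifold case and classified orientable Alexandrov spaces under an extra hypothesis, recalled below. More recently, Nienhaus and Wulle have classified fixed-point-homogeneous orbifolds of positive curvature~\cite{NW1}. They have also shown that the Connectedness Lemma, a basic Riemannian tool in this subject, fails for Alexandrov spaces~\cite{NW2}.

The extra hypothesis concerns the space of directions $\Sigma_p$ at an isolated fixed point $p$. In a Riemannian manifold $\Sigma_p$ is a round sphere, and $\Sigma_p/T^1$ can be computed. In an Alexandrov space one knows only that $\curv\Sigma_p\geq1$. Following~\cite{HS}, call a metric space \emph{small} if the three distances between any three of its points sum to at most $\pi$.

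\begin{definition}[Condition Q, \cite{HS}]
An isometric circle action on an Alexandrov $4$-space satisfies \emph{Condition Q} if, for each isolated fixed point $p$,
\begin{enumerate}
\item[(Q1)] $\Sigma_p/T^1$ is small;
\item[(Q2)] so is its double cover branched at the images of any two exceptional orbits; and
\item[(Q3)] $\diam(\Sigma_p/T^1)\leq\pi/4$ whenever $\Sigma_p$ has three exceptional orbits.
\end{enumerate}
\end{definition}

Harvey and Searle conjectured that their classification holds without this hypothesis \cite[Conjecture 7.1]{HS}. To our knowledge the conjecture has remained open. We prove it.

\begin{mainthm}\label{t:main}
Every effective isometric circle action on a closed, orientable, positively curved Alexandrov space of dimension $4$ is equivariantly homeomorphic to a linear action on either
\begin{enumerate}
\item the suspension of a spherical $3$-manifold, or
\item a finite quotient of a weighted complex projective plane.
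\end{enumerate}
\end{mainthm}

The new geometric input is the following result. A map is \emph{noncontracting} if it decreases no distance; it need not be continuous.

\begin{theorem}[Hopf Comparison Theorem]\label{t:hopf}
Let $T^1$ act isometrically and without fixed points on a closed $3$-dimensional Alexandrov space $\Sigma$ with $\curv\geq1$. Then there is a noncontracting map from $\Sigma/T^1$ to the round sphere $\sph^2(1/2)$ of curvature $4$. In particular, $\Sigma/T^1$ is small.
\end{theorem}

The Hopf action on the unit sphere shows that the radius $1/2$ is optimal. The quotient need not have $\curv\geq4$, even for linear actions. What we show is that curvature-$4$ comparison holds at one point of the quotient, namely the image of a shortest orbit. This is in the spirit of the Heintze--Karcher estimate for tubes about a closed geodesic~\cite{HeK}, but the proof uses only triangle comparison.

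\begin{corollary}\label{c:count}
An isometric circle action on a closed Alexandrov $4$-space has at most three isolated fixed points if the curvature is positive, and at most four if it is non-negative.
\end{corollary}

For topological manifolds the bound of three is stated in the preprint~\cite{GG}. The later paper~\cite{HS} leaves the underlying estimate (Q1) open and obtains the bound under Condition~Q.

Theorem~\ref{t:hopf} gives (Q1), and we deduce (Q2) from it by taking branched covers of $\Sigma$. We do not prove (Q3). Instead, we classify directly the actions for which (Q3) is not vacuous, using the branched cover method of~\cite{GW}. For all other actions the theorem of Harvey and Searle then applies.

\begin{organization}
Section~\ref{s:prelim} states the known results that we use. Theorem~\ref{t:hopf} and Corollary~\ref{c:count} are proved in Section~\ref{s:three}. Section~\ref{s:graphs} establishes (Q2) and restricts the singular set of the orbit space. The proof of the Main Theorem is completed in Section~\ref{s:four}. Section~\ref{s:further} gives consequences for non-orientable spaces and for a second conjecture of~\cite{HS}.
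\end{organization}

\section{Preliminaries}\label{s:prelim}

\subsection{Comparison geometry}

We refer to \cite{BBI,Pet} for background. A \emph{closed} space is compact and has no boundary. Positively curved spaces are scaled so that $\curv\geq1$. Distance is written $|xy|$, and a \emph{geodesic} is a unit-speed shortest path.

Suppose $\curv\geq1$. If geodesics from $x$ to $y$ and to $z$ meet at angle $\theta$, then hinge comparison reads
\begin{equation}\label{e:hinge}
\cos|yz|\geq\cos|xy|\cos|xz|+\sin|xy|\sin|xz|\cos\theta .
\end{equation}
Along any local geodesic $\gamma$, the function $h(s)=\cos|y\,\gamma(s)|$ satisfies $h''+h\geq0$ in the sense of distributions. A Lipschitz function satisfying this inequality is semiconvex, has one-sided derivatives $h'_-\leq h'_+$, and obeys
\begin{equation}\label{e:support}
h(s+u)\geq h(s)\cos u+h'_\pm(s)\sin u\qquad(|u|\leq\pi)
\end{equation}
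whenever the terms are defined. A locally uniform limit of local geodesics in a fixed Alexandrov space is a quasigeodesic, and so still has unit speed \cite[\S5.1]{Pet}.

A closed set $E$ is \emph{extremal}~\cite{PP} if, for each $y\notin E$, every local minimum $x$ of $|y\,\cdot|$ on $E$ is critical. Here critical means that each direction at $x$ makes an angle of at most $\pi/2$ with some geodesic to $y$. The condition is local at $x$, because $y$ can be moved along a geodesic towards $x$. It is automatic if $\diam\Sigma_x\leq\pi/2$. Finite unions of extremal sets are extremal.

The counting argument of~\cite{HK} is used in the following form.

\begin{proposition}[{\cite[Proposition 3.3]{HS}}]\label{p:three}
A positively curved Alexandrov space has at most three points whose spaces of directions are small.
\end{proposition}

\subsection{Circle actions}

Let $T^1$ act effectively and isometrically on a compact Alexandrov space $X$. Write $\pr\colon X\to\bar X$, $x\mapsto\bar x$, for the orbit map. The following facts can be found in \cite{GGS,HS17,PP} and are collected in \cite[\S2.2]{HS}.

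The space $\bar X$ has the same lower curvature bound as $X$, its geodesics lift to $X$, and the closures of its orbit-type strata are extremal. If $x$ is fixed, then $\Sigma_{\bar x}=\Sigma_x/T^1$, and we set $\nu_x=\Sigma_x$. Otherwise $\Sigma_x$ is a spherical suspension
\begin{equation}\label{e:split}
\Sigma_x=\{\pm v\}*\nu_x ,
\end{equation}
where $\pm v$ are the directions tangent to the orbit. In this case the isotropy group $T^1_x$ acts effectively on $\nu_x$, and $\Sigma_{\bar x}=\nu_x/T^1_x$. By the Slice Theorem, a small tube about any orbit is equivariantly homeomorphic to $T^1\times_{T^1_x}K\nu_x$, where $K$ denotes the cone.

\begin{theorem}[Harvey--Searle]\label{t:HS}
Let $T^1$ act on $X$ as in Main Theorem~\ref{t:main}.
\begin{enumerate}
\item If Condition Q holds, or if the fixed-point set has a $2$-dimensional component, then the conclusion of Main Theorem~\ref{t:main} holds.
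\item If the fixed-point set has no such component, then $\bar X\cong\sph^3$, and the non-principal orbits form a finite graph $\G$, possibly with loops and multiple edges. Its vertices are the fixed points. There are at least two of them, each of degree at most three. Along each open edge the isotropy is a constant finite group.
\item If, moreover, $(\bar X,\G)$ is the suspension of a $2$-sphere with at most three marked points, with the vertices at the poles, then the action is of type \textup{(1)} in Main Theorem~\ref{t:main}.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 1.4 and Proposition 6.7]{HS}, Part (2) is \cite[Lemma 6.2 and Proposition 6.6]{HS}, and Part (3) is \cite[Proposition 6.12]{HS}.

The \emph{order} of an edge is the order of its isotropy group. By the Slice Theorem, the degree of a vertex $\bar p$ is the number of exceptional orbits in $\Sigma_p$, and $(\bar X,\G)$ is locally the cone on a $2$-sphere with finitely many marked points. So $\G$ is locally tame, and hence tame~\cite{Bing}.

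\subsection{Covers}

Covers, branched or not, always carry the lifted length metric. We use the Poincar\'e Conjecture and the following three results.

\begin{theorem}[{\cite[Lemma 5.2 and its proof]{GW}, \cite[Lemma 2.4]{HS20}}]\label{t:branched}
Let $Y\cong\sph^3$ be an Alexandrov space with $\curv\geq1$, and let $c\subset Y$ be an extremal simple closed curve. Then the double cover $Y_2(c)$ branched along $c$ has $\curv\geq1$. Its space of directions over $y\in c$ is the double cover of $\Sigma_y$ branched at the two directions of $c$.
\end{theorem}

\begin{theorem}[Petrunin \cite{PetG}]\label{t:glob}
If a geodesic space locally has $\curv\geq1$, then its completion is an Alexandrov space with $\curv\geq1$.
\end{theorem}

\begin{theorem}[Dinkelbach--Leeb \cite{DL}]\label{t:DL}
Every smooth action of a finite group on $\sph^3$ is conjugate to an orthogonal action.
\end{theorem}

\section{Circle quotients in dimension \texorpdfstring{$3$}{3}}\label{s:three}

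Throughout this section $\Sigma$ is as in Theorem~\ref{t:hopf}, and $B=\Sigma/T^1$.

\subsection{Reduction to a free action}

\begin{lemma}\label{l:free}
The space $\Sigma$ is an orientable manifold, and $\diam B\leq\pi/2$. Moreover, $B$ is isometric to the quotient of a Hopf-invariant Alexandrov metric on $\sph^3$ with $\curv\geq1$.
\end{lemma}

\begin{proof}
The non-manifold points of a closed Alexandrov $3$-space are isolated, so they would be fixed. Thus $\Sigma$ is a closed $3$-manifold. Its fundamental group is finite, so it is orientable.

Let $f$ be the cosine of the distance to an orbit. As a maximum of cosines of distance functions, it satisfies $f''+f\geq0$ along geodesics. A negative minimum of $f$ could therefore be attained at only one point, which would be fixed. Hence $\diam B\leq\pi/2$.

By the Slice Theorem there are finitely many isotropy groups. Choose $\Z_N\subset T^1$ containing them all. Then $\Sigma/\Z_N$ has $\curv\geq1$, and it is a closed orientable manifold because $\Z_N$ preserves orientation. The circle $T^1/\Z_N$ acts freely on it, with quotient $B$. So $\Sigma/\Z_N$ is a principal circle bundle over an orientable surface, and it has finite fundamental group. Its universal cover is therefore the Hopf bundle over $B\cong\sph^2$.
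\end{proof}

For the rest of this section we assume that the action is free. We write it as $t\cdot x$ with $t\in\R/2\pi\Z$, and we put $\delta_x(t)=|x\;t\cdot x|$.

\subsection{A shortest orbit}

The next lemma rests on the classical observation that an isometry has an axis through any point of minimal displacement.

\begin{lemma}\label{l:short}
There are $x_0\in\Sigma$ and $a\in(0,\infty)$ such that the orbit $\sigma(s)=(s/a)\cdot x_0$ has the following properties.
\begin{enumerate}
\item For every $x\in\Sigma$, the function $h(s)=\cos|x\,\sigma(s)|$ satisfies $h''+h\geq0$ on $\R$.
\item For every $x\in\Sigma$, we have $\liminf_{t\to0}\delta_x(t)/|t|\geq a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $t_i\downarrow0$, and let $x_i$ minimize $x\mapsto\delta_x(t_i)$. The minimum $m_i$ is positive and tends to $0$. Extend a geodesic from $x_i$ to $t_i\cdot x_i$ to a curve $\gamma_i\colon\R\to\Sigma$ by the rule $\gamma_i(s+m_i)=t_i\cdot\gamma_i(s)$. By minimality, every subarc of length $m_i$ has endpoints at least $m_i$ apart. So $\gamma_i$ is a local geodesic.

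Pass to a subsequence so that $x_i\to x_0$ and $\gamma_i$ converges locally uniformly to a curve $\sigma$. This curve satisfies (1), has unit speed, and lies in the orbit of $x_0$. The orbit thus contains a rectifiable arc, and by homogeneity $t\mapsto t\cdot x_0$ is Lipschitz. Since $m_i\leq\delta_{x_0}(t_i)$, we may assume that $m_i/t_i\to a<\infty$.

For $t\in\R$, put $k_i=\lfloor t/t_i\rfloor$. Taking limits in $\gamma_i(k_im_i)=(k_it_i)\cdot x_i$ gives $\sigma(at)=t\cdot x_0$. In particular, $a>0$.

Finally, $\delta_x$ is even, continuous and subadditive, and it vanishes at $0$. So $\delta_x(t)/|t|$ has a limit in $[0,\infty]$ as $t\to0$. As $\delta_x(t_i)\geq m_i$, this limit is at least $a$.
\end{proof}

Let $o\in B$ be the image of $\sigma$, and let $r=|o\,\cdot|$ on $B$. The following estimate is the heart of the paper.

\begin{proposition}\label{p:radial}
Along every geodesic of $B$, the function $g=\cos2r$ satisfies $g''+4g\geq0$ in the sense of distributions.
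\end{proposition}

\begin{proof}
Let $f=\cos r$ along the geodesic. Then $f\geq0$ and $f''+f\geq0$. So both $f$ and $g=2f^2-1$ are semiconvex, and the singular part of $g''$ is non-negative. Almost everywhere we have
\[
g''+4g=4\bigl(f(f''+f)-(1-f^2-f'^2)\bigr).
\]
It therefore suffices to prove that
\begin{equation}\label{e:key}
f(f''+f)\geq1-f^2-f'^2
\end{equation}
at every interior parameter where $r>0$ and $f$ has a second-order Taylor expansion.

Let this parameter be $0$. Lift the geodesic to a geodesic $\gamma$ in $\Sigma$, and put $x=\gamma(0)$. Shift the parameter of $\sigma$ so that $\sigma(0)$ is a nearest point to $x$. Set
\[
F=\cos r(\bar x)\geq0,\qquad S=\sin r(\bar x)>0,\qquad h(s)=\cos|x\,\sigma(s)|.
\]
Since $\bar x$ is interior to a geodesic of a closed surface, $\nu_x=\Sigma_{\bar x}$ is a circle of length $2\pi$. By \eqref{e:split}, the tangent cone at $x$ is the Euclidean space $\R v\oplus H$, where $H$ is the plane normal to the orbit. The unit vector $e=\gamma'(0)$ lies in $H$.

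For each $s$ choose a geodesic from $x$ to $\sigma(s)$, with direction $\xi_s$, and write
\[
\sin|x\,\sigma(s)|\;\xi_s=b_sv+w_s,\qquad b_s\in\R,\quad w_s\in H .
\]
Then $P_s=(h(s),b_s,w_s)$ is a unit vector in $\R\oplus\R\oplus H$.

\medskip\noindent
\emph{Step 1: the first two coordinates of $P_s$ move slowly.}
We claim that
\begin{equation}\label{e:slow}
F\cos s\leq h(s)\leq F\quad\text{and}\quad|b_s|\leq F\sin s\qquad(0\leq s\leq\pi/2).
\end{equation}
The semiconvex function $h$ attains its maximum $F$ at $0$, so $h'_\pm(0)=0$. The first assertion now follows from \eqref{e:support}. Maximizing the right side of \eqref{e:support} over $u$ gives $h(s)^2+h'_\pm(s)^2\leq F^2$. Hence $|h'_\pm(s)|\leq F\sin s$.

Fix a sign. Choose non-zero $t_j\to0$ such that the directions from $x$ to $t_j\cdot x$ tend to $\pm v$, and put $\delta_j=\delta_x(t_j)$. By \eqref{e:hinge},
\[
h(s-at_j)=\cos|t_j\cdot x\;\sigma(s)|\geq h(s)\pm b_s\delta_j+o(\delta_j).
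\]
By Lemma~\ref{l:short}(2), $\limsup a|t_j|/\delta_j\leq1$. Therefore
\[
|b_s|\leq\max\{|h'_-(s)|,|h'_+(s)|\}\leq F\sin s,
\]
which proves \eqref{e:slow}.

\medskip\noindent
\emph{Step 2: the vector $w_s$ must turn.}
Choose $s_i\downarrow0$ such that $w_{s_i}$ converges, say to $w$. Then $P_{s_i}\to P=(F,0,w)$, and $|w|=S$. Inequality \eqref{e:hinge} says that
\[
\langle P_{s_i},P_{s_j}\rangle\leq\cos|\sigma(s_i)\,\sigma(s_j)|.
\]
Let $j\to\infty$ and apply Lemma~\ref{l:short}(2) at $\sigma(0)$. This gives
\[
|P_{s_i}-P|^2\geq2-2\cos|\sigma(s_i)\,\sigma(0)|\geq(1-o(1))s_i^2 .
\]
Put $d_i=w_{s_i}-w$. Using \eqref{e:slow} and $|P_{s_i}|=|P|=1$, we obtain
\[
|d_i|^2\geq(S^2-o(1))s_i^2,\qquad
\langle d_i,w_{s_i}+w\rangle=|w_{s_i}|^2-|w|^2=O(s_i^2).
\]
So every limit of $d_i/|d_i|$ is a unit vector $\eta\in H$ perpendicular to $w$. Because $H$ is a plane, $\langle\eta,e\rangle^2=1-\langle w,e\rangle^2/S^2$. Hence
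\begin{equation}\label{e:turn}
|\langle d_i,e\rangle|\geq(A-o(1))s_i,\qquad\text{where }A=\sqrt{S^2-\langle w,e\rangle^2}.
\end{equation}

\medskip\noindent
\emph{Step 3: conclusion.}
For small $u$ of either sign, \eqref{e:hinge} gives
\begin{equation}\label{e:test}
f(u)\geq\cos|\gamma(u)\,\sigma(s_i)|\geq h(s_i)\cos u+\langle w_{s_i},e\rangle\sin u .
\end{equation}
In the limit, $f(u)\geq F\cos u+\langle w,e\rangle\sin u$, with equality at $u=0$. It follows that $f'(0)=\langle w,e\rangle$ and that $M:=f''(0)+F\geq0$. In particular, $A^2=1-f(0)^2-f'(0)^2$.

Fix $\lambda>0$. Use \eqref{e:test} at $u_i=\pm\lambda s_i$, with the sign chosen so that $u_i\langle d_i,e\rangle\geq0$. By \eqref{e:slow} and \eqref{e:turn},
\begin{align*}
\tfrac12M\lambda^2s_i^2+o(s_i^2)&=f(u_i)-F\cos u_i-f'(0)\sin u_i\\
&\geq(h(s_i)-F)\cos u_i+\langle d_i,e\rangle\sin u_i\\
&\geq-\tfrac12Fs_i^2+A\lambda s_i^2-o(s_i^2).
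\end{align*}
Thus $M\lambda^2-2A\lambda+F\geq0$ for all $\lambda>0$. As $M$, $A$ and $F$ are non-negative, this forces $FM\geq A^2$, which is \eqref{e:key}.
\end{proof}

\subsection{The comparison map}

It remains to run the monotonicity argument familiar from the proof of Toponogov's theorem, with the vertex held at $o$.

\begin{proof}[Proof of Theorem~\ref{t:hopf}]
Let $d$ be twice the metric of $B$, so that $d\leq\pi$. By Proposition~\ref{p:radial}, the function $g=\cos d(o,\cdot)$ satisfies $g''+g\geq0$ along $d$-geodesics.

Let $\alpha\colon[0,L]\to B$ be a $d$-geodesic starting at $o$. Let $q\neq o$ and $b=d(o,q)$, and let $\theta$ be the angle between $\alpha$ and a geodesic from $o$ to $q$. Put $k(t)=\cos d(\alpha(t),q)$. We claim that
\begin{equation}\label{e:four}
k(t)\geq\cos t\cos b+\sin t\sin b\cos\theta\qquad(0\leq t\leq L).
\end{equation}

Let $t\in(0,L)$ be a point of differentiability of $k$ with $\alpha(t)\neq q$. Take a geodesic from $\alpha(t)$ to $q$, of length $\ell$, making an angle $\psi$ with the forward direction of $\alpha$. By the first variation inequality, $k'(t)\geq\sin\ell\cos\psi$, and the initial derivative of $g$ along this geodesic is at least $-\sin t\cos\psi$. So \eqref{e:support} gives
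\[
\cos b\geq\cos t\cos\ell-\sin t\sin\ell\cos\psi\geq k(t)\cos t-k'(t)\sin t .
\]
The locally Lipschitz function $C(t)=(k(t)-\cos t\cos b)/\sin t$ therefore satisfies
\[
C'(t)\sin^2t=k'(t)\sin t-k(t)\cos t+\cos b\geq0
\]
almost everywhere on $(0,L)$. First variation at $o$ gives $\liminf_{t\downarrow0}C(t)\geq\sin b\cos\theta$. This proves \eqref{e:four}.

The circle $\Sigma_o$ has length at most $2\pi$, so rescaling it to length $2\pi$ decreases no angle. For each $q\in B$ choose a geodesic from $o$ to $q$. Use its length and its rescaled direction as polar coordinates on the unit sphere. By \eqref{e:four} and the spherical law of cosines, the resulting map $(B,d)\to\sph^2(1)$ is noncontracting. Triangles in $\sph^2(1/2)$ have perimeter at most $\pi$, so $B$ is small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:count}]
At an isolated fixed point $p$, the Slice Theorem shows that the action on $\Sigma_p$ has no fixed points. So Theorem~\ref{t:hopf} applies to $\Sigma_{\bar p}=\Sigma_p/T^1$. In positive curvature we conclude by Proposition~\ref{p:three}.

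In non-negative curvature we use \cite[Lemma 2.6]{GW}: a non-negatively curved Alexandrov $3$-space has at most four points with spaces of directions no larger than $\sph^2(1/2)$. Its proof compares only the mutual distances of four directions, so a noncontracting map suffices.
\end{proof}

\section{Singular graphs and positive curvature}\label{s:graphs}

\subsection{Branched covers of spaces of directions}

Call a space a \emph{Hopf quotient} if it is isometric to some $\Sigma/T^1$ as in Theorem~\ref{t:hopf}. Every Hopf quotient is a small $2$-sphere of diameter at most $\pi/2$.

\begin{lemma}\label{l:double}
Let $B$ be a Hopf quotient, and let $b_1\neq b_2$ be points of $B$ with total angle at most $\pi$. Then the double cover of $B$ branched at $b_1$ and $b_2$ is a Hopf quotient.
\end{lemma}

\begin{proof}
Write $B=\sph^3/T^1$ as in Lemma~\ref{l:free}. After an equivariant homeomorphism, the orbit over $b_i$ is $O_i=\{z_i=0\}\subset\sph^3\subset\mathbb{C}^2$.

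Each $O_i$ is extremal. Indeed, suppose that $x$ locally minimizes $|y\,\cdot|$ on $O_i$. A direction from $x$ to $y$ then makes an angle of at least $\pi/2$ with both poles in \eqref{e:split}, so it lies in $\nu_x$. As $\nu_x$ is a circle of length at most $\pi$, all of $\Sigma_x$ is within $\pi/2$ of this direction.

Apply Theorem~\ref{t:branched} to $O_1$. The cover is again $\sph^3$. The preimage of $O_2$ is a single circle, since $O_1$ and $O_2$ link once, and it is extremal because the projection is a local isometry near it. Apply Theorem~\ref{t:branched} to this circle. We obtain a metric with $\curv\geq1$ on $\sph^3$, namely the lift of the original metric by
\[
\Phi(z_1,z_2)=\frac{(z_1^2,z_2^2)}{|(z_1^2,z_2^2)|}.
\]
Since $\Phi(\lambda z)=\lambda^2\Phi(z)$, the Hopf action is isometric for the lifted metric. On the orbit spaces $\Phi$ induces $z_1/z_2\mapsto(z_1/z_2)^2$, which is a local isometry away from the two branch points. So the new orbit space is the required double cover.
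\end{proof}

The image of an orbit with isotropy $\Z_k$ has total angle at most $2\pi/k$. Theorem~\ref{t:hopf} and Lemma~\ref{l:double} therefore give the following.

\begin{corollary}\label{c:Q}
Conditions \textup{(Q1)} and \textup{(Q2)} hold for every effective isometric circle action on a closed Alexandrov $4$-space.
\end{corollary}

\subsection{Branched covers of the orbit space}

Lemma~\ref{l:double} allows us to iterate the construction of~\cite{GW}.

\begin{definition}[Admissible pairs]
Let $Y$ be a closed $3$-manifold with an Alexandrov metric of $\curv\geq1$, and let $\G\subset Y$ be a finite tame graph with at least two vertices. The pair $(Y,\G)$ is \emph{admissible} if the space of directions at each vertex is a Hopf quotient and the closure of each edge is extremal.
\end{definition}

Since Hopf quotients have diameter at most $\pi/2$, extremality needs to be checked only at interior points of edges. In particular, the pair $(\bar X,\G)$ of Theorem~\ref{t:HS}(2) is admissible.

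\begin{lemma}\label{l:iterate}
If $(Y,\G)$ is admissible, then $Y\cong\sph^3$ and $\G$ has at most three vertices. For any cycle $c\subset\G$, the space $Y_2(c)$ forms an admissible pair with the graph consisting of the lifts of all vertices and of all edges not in $c$.
\end{lemma}

\begin{proof}
Let $V$ be the vertex set. Proposition~\ref{p:three}, applied to the universal cover, gives $|V|\,|\pi_1(Y)|\leq3$. As $|V|\geq2$, the manifold $Y$ is simply connected, and so is $\sph^3$.

The cycle $c$ is extremal, so the manifold $Y_2(c)$ has $\curv\geq1$ by Theorem~\ref{t:branched}. At a vertex on $c$, the two directions of $c$ have total angle at most $\pi$, because their lifts have total angle at most $2\pi$. By Lemma~\ref{l:double}, the lifted space of directions is a Hopf quotient. At all other vertices, and along the lifted open edges, the projection is a local isometry.
\end{proof}

Harvey and Searle remark in \cite[\S3.3]{HS} that branched covers, together with a result of Calcut and Metcalf-Burton~\cite{CMB}, could replace (Q3) in the treatment of $\theta$-graphs. Part (2) below carries out this suggestion, using Theorem~\ref{t:DL} instead of~\cite{CMB}.

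\begin{proposition}\label{p:graph}
Let $(Y,\G)$ be admissible, with all degrees at most three.
\begin{enumerate}
\item If $\G$ has three vertices, then all degrees are at most two.
\item If $\G$ has two vertices and no loop, then $(Y,\G)$ is the suspension of a $2$-sphere with at most three marked points, with the vertices at the poles.
\item If $\G$ has two vertices and a loop, then the loop is unique and unknotted.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c$ be a cycle. By Lemma~\ref{l:iterate}, $Y_2(c)\cong\sph^3$. By Theorem~\ref{t:DL} the deck involution is conjugate to a half-turn, so $c$ is unknotted. Counting the vertices in $Y_2(c)$ gives
\begin{equation}\label{e:count}
|V|+|V\setminus c|\leq3 .
\end{equation}
If $|V|=3$, every cycle therefore contains every vertex. So there are no loops or multiple edges, which proves (1).

Now let $|V|=2$. The degree bound allows at most one loop at each vertex. Suppose that there are loops $c_1$ and $c_2$ at different vertices. Then $Y_2(c_1)$ has three vertices, and the preimage of $c_2$ contains a cycle missing one of them. This contradicts \eqref{e:count} for $Y_2(c_1)$, and proves (3).

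Part (2) follows from tameness if there is at most one edge, and from unknottedness if there are two. Suppose that there are three closed edges $e_1,e_2,e_3$. Let $N\to Y$ be the branched cover defined by
\[
\pi_1(Y\setminus\G)\to H_1(Y\setminus\G;\Z_2)\cong\Z_2^2 .
\]
The meridians of the edges map to the three non-zero elements $\mu_1,\mu_2,\mu_3$. Since $\G$ is tame, $N$ can be given a smooth structure in which $\Z_2^2$ acts smoothly. Over each vertex the action is modeled on the diagonal subgroup of $\mathrm{SO}(3)$.

We have $N/\langle\mu_3\rangle=Y_2(e_1\cup e_2)$, and $N$ is the double cover of this space branched along the preimage of $e_3$, which is a cycle. Two applications of Lemma~\ref{l:iterate} show that $N\cong\sph^3$. By Theorem~\ref{t:DL} we may take the action to be orthogonal. It has a fixed point, so it is the suspension of the diagonal action on $\sph^2$. Passing to the quotient gives (2).
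\end{proof}

\section{The classification in dimension \texorpdfstring{$4$}{4}}\label{s:four}

One configuration is not covered by the results so far. Until Section~\ref{s:proof}, assume that $X$ is as in Theorem~\ref{t:HS}(2) and has exactly two fixed points $p$ and $q$. Assume also that $\G$ consists of an unknotted loop $c$ at $\bar p$, of order $k\geq2$, and an edge from $\bar p$ to $\bar q$, of order $n\geq2$. As in~\cite{HS}, we call this edge the \emph{spur}. The proof of the corresponding result \cite[Proposition 6.14]{HS} relies on Condition~Q, so we treat this case in full.

\subsection{The order of the loop}

The idea of counting fixed points in a cover of $X$ is taken from that proof.

\begin{lemma}\label{l:order}
The loop has order $k=2$.
\end{lemma}

\begin{proof}
Linking number with $c$ defines a homomorphism
\[
\pi_1\bigl(X\setminus\pr^{-1}(c)\bigr)\to\Z_k .
\]
By the Slice Theorem, $\pr^{-1}(c)\setminus\{p\}$ is a locally flat surface whose meridian projects to $k$ times the meridian of $c$. So the associated covering extends to a regular $\Z_k$-covering $U\to X\setminus\{p\}$. Small meridians of $c$ near $\bar p$ lift to loops in $X$ near $p$. Hence the covering is connected over every connected punctured neighborhood of $p$.

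The Seifert manifold $\Sigma_p$ has three exceptional orbits, so $\pi_1(\Sigma_p)$ maps onto the non-cyclic triangle group of type $(k,k,n)$. Thus no connected cyclic cover $\Sigma'$ of $\Sigma_p$ is simply connected. A space with $\curv\geq1$ and diameter $\pi$ is a suspension, so $\diam\Sigma'<\pi$ for each of these finitely many covers.

In particular, $\diam\Sigma_p<\pi$, and no geodesic of $X$ passes through $p$. The completion $X'$ of $U$ is therefore a compact length space with $X'/\Z_k=X$. By the connectedness just noted, it has a single point $p'$ over $p$.

We claim that no geodesic of $X'$ passes through $p'$. Otherwise, for all small $\epsilon$, there are points $x_\epsilon,y_\epsilon$ at distance $\epsilon$ from $p'$ and at distance $2\epsilon$ from each other. Rescale by $1/\epsilon$. By Perelman's Stability Theorem~\cite{Kap}, there is a pointed open embedding $\psi_\epsilon$ of the $3$-ball about the vertex of $K\Sigma_p$ into $(X,p)$. It distorts distances by $o(1)$, and its image contains the $2$-ball about $p$.

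Under $\psi_\epsilon$, the covering $U$ pulls back to the punctured ball in one of the cones $K\Sigma'$. There $x_\epsilon$ and $y_\epsilon$ correspond to points at distance $1+o(1)$ from the vertex. Since $\diam\Sigma'<\pi$, they are joined by a segment of length at most $2-\eta$ that stays at least $\eta$ from the vertex, with $\eta>0$ independent of $\epsilon$.

Project this segment to $K\Sigma_p$ and divide it into a large fixed number of equal pieces. Join the $\psi_\epsilon$-images of consecutive division points by geodesics. The resulting path has length at most $2-\eta+o(1)$. The cone is uniformly locally contractible on compact annuli, so this path is homotopic in $X\setminus\{p\}$, with fixed ends, to the image of the segment. It thus lifts to a path from $x_\epsilon$ to $y_\epsilon$ of length less than $2$. This contradiction proves the claim.

It follows that $U$ is a geodesic space. By Theorem~\ref{t:glob}, $X'$ is an Alexandrov $4$-space with $\curv\geq1$, and it has no boundary because $U$ has none. As $q$ is fixed, the orbits in $X\setminus\{p\}$ are null-homotopic. So the circle action lifts to $U$ and extends isometrically to $X'$. Its fixed points are $p'$ and the $k$ lifts of $q$. Corollary~\ref{c:count} gives $k+1\leq3$.
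\end{proof}

\subsection{Linear models}

The following family extends \cite[Example 6.15]{HS}. On $P=\cp^2_{2n,1,1}$ consider the circle action and the involution
\begin{align*}
\lambda\cdot[z_0:z_1:z_2]&=[z_0:\lambda^{1/2}z_1:\lambda^{-1/2}z_2],\\
\iota[z_0:z_1:z_2]&=[\bar z_0:\bar z_2:\bar z_1].
\end{align*}
The action does not depend on the choice of square root, and it commutes with $\iota$. For $m\geq1$ coprime to $n$, let $\tau=e^{i\pi/m}\circ\iota$. Then $\tau^2$ generates $\Z_m\subset T^1$, so the circle $T^1/\Z_m$ acts on
\[
W_{n,m}=P/\langle\tau\rangle .
\]
Both $\tau$ and the circle action are induced by orthogonal maps of $\sph^5$.

\begin{lemma}\label{l:model}
The orbit space of $W_{n,m}$ is $\sph^3$. Its singular graph is tame and consists of an unknotted loop of order $2$ and a spur of order $n$. At the free end of the spur, the Seifert fibration of the link has Euler number $\pm m/n$.
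\end{lemma}

\begin{proof}
The action on $P$ fixes the three coordinate points and has isotropy $\Z_n$ on the rest of $\{z_1z_2=0\}$. Elsewhere it is free, since it multiplies $z_1/z_2$ by $\lambda$.

An orbit is determined by the point $(|z_0|^2,|z_1|^2,|z_2|^2)$ of the standard triangle together with, over interior points, the angle $\psi=\arg(z_0\bar z_1^{\,n}\bar z_2^{\,n})$. Identify the triangle with the disk $\{|\zeta|\leq1\}$ so that exchanging $|z_1|$ and $|z_2|$ becomes complex conjugation. Then $(\zeta,\sqrt{1-|\zeta|^2}\,e^{i\psi})$ identifies $P/T^1$ with $\sph^3$.

In these coordinates $\iota$ is the half-turn about the real great circle $R$. This circle contains the image of $[1:0:0]$, and the half-turn exchanges the two edges of order $n$. Over every other point of $R$ we have $|z_1|=|z_2|\neq0$. There $\iota$ preserves both the orbit and the value of $z_1/z_2$, so it fixes the orbit pointwise. Hence $\tau$ acts on this orbit as $e^{i\pi/m}$, and the isotropy in $W_{n,m}$ is $\Z_{2m}/\Z_m\cong\Z_2$. Away from $R$ the isotropy orders are unchanged, because $\gcd(m,n)=1$. This describes the orbit space and its graph.

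Finally, $[0:1:0]$ is a smooth point of $P$ at which the circle has weights $(-n,-1)$. Its link in $P$ has Euler number $\pm1/n$, and dividing by $\Z_m\subset T^1$ multiplies the Euler number by $m$.
\end{proof}

To identify $X$ with a model, we use the standard fact that locally isomorphic torus actions differ by a principal bundle; compare Haefliger and Salem~\cite{HaS}.

\begin{proposition}[Loop and spur]\label{p:spur}
The space $X$ is equivariantly homeomorphic to $W_{n,m}$ for some $m$ coprime to $n$.
\end{proposition}

\begin{proof}
Put $Y^\circ=\bar X\setminus\{\bar p,\bar q\}$, and let $Z\subset Y^\circ$ be an oriented link of $\bar q$. The inclusion of this $2$-sphere in $Y^\circ$ is a homotopy equivalence. The Seifert fibration over $Z$ has one exceptional fiber, so its Euler number is $e=-\beta/n$ with $\gcd(\beta,n)=1$. The class of $\beta$ modulo $n$ determines the slice representation along the spur~\cite{JN}. Since $n\geq2$, we have $\beta\neq0$. Set $m=|\beta|$ and $W=W_{n,m}$.

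The spur is a tame arc with a free end, so an ambient isotopy fixing $c$ shrinks it to a short radial arc. As $c$ is unknotted, $\G$ is equivalent to a planar graph. The same holds for $W$, so we may identify the two orbit spaces together with their graphs. Reflection in the plane of the graph changes the sign of the Euler number. We may therefore assume that $W$ also has Euler number $e$ over $Z$.

The slice representations of $X$ and $W$ now agree along the spur. They agree along the loop because its order is $2$, by Lemma~\ref{l:order}. Over a small ball $D$ meeting an edge of order $j$ in a diameter, each space has the form $T^1\times_{\Z_j}\tilde D$. Here $\tilde D$ is the $j$-fold cyclic branched cover of $D$, and the slice representation identifies $\Z_j$ with its deck group. Hence $Y^\circ$ has an open cover $\{D_i\}$ with equivariant homeomorphisms
\[
f_i\colon X|_{D_i}\to W|_{D_i}
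\]
covering the identity.

On principal orbits, $f_i^{-1}f_j(x)=u_{ij}(\bar x)\cdot x$ for a unique continuous $T^1$-valued function $u_{ij}$. At a point of an edge, the limiting values of $u_{ij}$ lie in the finite isotropy group. An edge does not locally separate $Y^\circ$, so there is only one limiting value. Thus $u_{ij}$ extends continuously to $D_i\cap D_j$. These functions form a cocycle, which defines a principal circle bundle $L$ over $Y^\circ$.

Over $Y^\circ$, the spaces $X/\Z_{2n}$ and $W/\Z_{2n}$ are principal circle bundles, and they differ by $L^{\otimes2n}$. Both have Euler number $2ne$ over $Z$. So $c_1(L)$ vanishes on $Z$, and $L$ is trivial. We may therefore multiply the $f_i$ by $T^1$-valued functions so that they agree on overlaps. The resulting equivariant homeomorphism covers the identity of $Y^\circ$. By compactness it extends over the two fixed points.
\end{proof}

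\subsection{Proof of the Main Theorem}\label{s:proof}

Let $T^1$ act on $X$ as in Main Theorem~\ref{t:main}. By Theorem~\ref{t:HS}(1) and (2), we may assume that the fixed points are isolated, with singular graph $\G\subset\bar X\cong\sph^3$.

Suppose that no vertex has degree three. Then (Q3) is vacuous, so Condition~Q holds by Corollary~\ref{c:Q}, and Theorem~\ref{t:HS}(1) applies.

Suppose that some vertex has degree three. By Lemma~\ref{l:iterate} and Proposition~\ref{p:graph}(1), there are exactly two vertices. If there is no loop, Proposition~\ref{p:graph}(2) and Theorem~\ref{t:HS}(3) show that the action is of type (1). If there is a loop, Proposition~\ref{p:graph}(3) shows that $\G$ is an unknotted loop with a spur. By Proposition~\ref{p:spur} the action is then of type (2). \qed

\section{Non-orientable spaces and higher extents}\label{s:further}

A closed non-orientable Alexandrov space $X$ is the quotient of its orientable ramified double cover $\tilde X$ by an isometric involution. The cover has the same lower curvature bound, and a circle action on $X$ lifts to a circle action commuting with the involution \cite[Theorem A]{HS17}.

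\begin{corollary}
Let $T^1$ act effectively and isometrically on a closed, non-orientable, positively curved Alexandrov $4$-space $X$. Then $\tilde X$ is equivariantly homeomorphic to the suspension of a spherical $3$-manifold with a linear action.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:free}, an isolated fixed point of $X$ has an orientable space of directions, and so has two preimages. Hence $\tilde X$ has either no isolated fixed points, or two that are exchanged by the involution.

Suppose that the fixed-point set has a $2$-dimensional component. The proof of \cite[Proposition 6.7]{HS} shows that $\tilde X$ either is a linear suspension or has exactly one isolated fixed point. The second possibility has just been excluded.

Otherwise the singular graph has two vertices, and a symmetry exchanges them. By Proposition~\ref{p:graph}(3) there is no loop. Now apply Proposition~\ref{p:graph}(2) and Theorem~\ref{t:HS}(3).
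\end{proof}

The \emph{$q$-extent} $\xt_q$ of a compact metric space is the largest average pairwise distance among $q$ of its points. For $\Sigma$ as in Theorem~\ref{t:hopf}, Harvey and Searle also conjectured that
\begin{equation}\label{e:extent}
\xt_q(\Sigma/T^1)\leq\xt_q\bigl((\sph^3(1)/\Gamma)/T^1\bigr),
\end{equation}
where $\sph^3(1)/\Gamma$ is a space form equivariantly homeomorphic to $\Sigma$ \cite[Conjecture 7.3]{HS}.

\begin{corollary}
Inequality \eqref{e:extent} holds for all $q$ if $\Sigma$ has at most two exceptional orbits.
\end{corollary}

\begin{proof}
Theorem~\ref{t:hopf} bounds the left side by $\xt_q(\sph^2(1/2))$, which equals $\xt_q([0,\pi/2])$; see~\cite{GM}.

The group $\Gamma$ centralizes the lifted circle, so it lies in a maximal torus or, for the Hopf action, in $\mathrm{U}(2)$. In the second case its image in $\mathrm{SO}(3)$ is cyclic, since there are at most two exceptional orbits. In both cases, then, $\Gamma$ and the circle lie in a common maximal torus. So the model quotient contains a geodesic of length $\pi/2$, and the right side of \eqref{e:extent} is at least $\xt_q([0,\pi/2])$.
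\end{proof}

For three exceptional orbits, inequality \eqref{e:extent} and its consequence (Q3) remain open. The classification no longer depends on either.

\end{document}
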